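\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\spn}{span}

\title{Exact Aggregation of Demand without Rank Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Market demand can be computed from finitely many moments of the income distribution when budget shares are linear in known functions of income. With nominal income, utility maximization limits the rank of such demand systems to three. With deflated income the accepted limit is four. We show that exact aggregation in deflated income is compatible with arbitrarily high rank and with arbitrarily accurate approximation of any smooth preferences. For any given deflator we construct closed form demand systems whose budget shares are continuous quadratic splines in log real income. With $K$ knots they approximate any smooth demand system on a compact set at rate $K^{-2}$, and they are generated by utility maximization at all prices and incomes. No polynomial spline system with the same deflator has a better rate in general. Unless a knot lies along an indifference surface, a polynomial spline system with $\kappa$ kinks has rank at most $\kappa+4$, and this bound is attained for every $\kappa\geq1$. We also show that every finite set of positive demands without a revealed preference cycle is generated by one of our systems.
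\end{abstract}

\maketitle

{\small\textsc{Keywords:} Exact aggregation; Demand system rank; Engel curves; Deflated income; Global regularity; Splines; Testability.}

\section{Introduction}

The distribution of income matters for market demand. Budget shares vary with income, often nonlinearly and differently from good to good; see \citet{BBL1997} and \citet{BCK2007}. The revenue from a commodity tax, or the response of a market to a price change, therefore depends on more than mean income.

Exact aggregation keeps this dependence tractable. If budget shares are linear in finitely many known functions of income, with coefficients that vary with prices, then market demand is linear in the same number of moments of the income distribution (\citealp{Gorman1981,Lau1982}). The almost ideal system of \citet{DM1980} and its quadratic extension have this form. \citet{BS2005} survey the applications.

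Utility maximization restricts such systems severely. The rank of a demand system is the dimension of the space spanned by its Engel curve at given prices (\citealp{Lewbel1991}). \citet{Gorman1981} proved that the rank is at most three when the known functions are functions of nominal income. For functions of real income, that is, income divided by a price index, the bound in the literature is four (\citealp{Lewbel1989}). \citet{LBP2005} give a related bound for incomplete systems. A bound on rank is preserved under limits, so a class that obeys these bounds cannot approximate general preferences over five or more goods.

The available flexible systems give up the aggregable form. The Fourier system of \citet{Gallant1981} approximates general preferences, but its shares are ratios of series. \citet{DW1993} use splines in utility. \citet{LP2009} obtain arbitrary rank from shares that are linear in functions of implicit utility, which itself depends on the shares. To our knowledge it has not been known whether one family of demand systems can be exactly aggregable, consistent with utility maximization, and able to approximate arbitrary preferences.

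This paper constructs such a family. We fix any price index and divide real income into brackets. We then specify the marginal utility of log income as the inverse square of a linear spline in log real income, with coefficients that vary with prices. Roy's identity gives budget shares that are continuous and are quadratic on each bracket. Market demand depends on at most three statistics per bracket. The rank is at most three within a bracket, but each kink between two brackets lets the Engel curve acquire a new direction.

On each bracket our indirect utility is linear fractional in log income, as in \citet{BBL1997}. The role of linear fractional forms in aggregation is known from \citet{Lewbel1990} and \citet{RF1993}. Continuously differentiable, piecewise linear fractional functions of one variable were used for monotone interpolation by \citet{FK1992}. What we add is that such pieces can be joined at fixed levels of real income, simultaneously at all prices, and that doing so removes the rank restriction without loss of regularity.

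Our main result is an approximation theorem. Every smooth demand system can be approximated, together with its elasticities, by exactly aggregable systems that are regular at all prices and incomes. The deflator and the sequence of income functions can be chosen without knowledge of preferences.

Second, we determine how rank depends on the smoothness of Engel curves. For piecewise polynomial shares of any degree, under a nondegeneracy condition at the knots, the rank is at most four plus the number of kinks. Thus the familiar bound holds when there are no kinks. One kink permits rank five, and each further kink permits one more. Without the nondegeneracy condition, even infinitely differentiable income functions allow a rank equal to the number of goods. The bound of four therefore cannot be read as a statement about arbitrary functions of real income over their whole range.

Third, we show that our rate of approximation is optimal among piecewise polynomial systems with the given deflator. Higher degrees do not improve it, in contrast with unconstrained spline approximation.

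Fourth, we show that exact aggregation in real income cannot be rejected by finitely many positive demands that contain no revealed preference cycle. Exact aggregation in nominal income can be rejected by four such observations.

Section \ref{sec:frame} defines the systems and Section \ref{sec:approx} states the approximation theorem. Sections \ref{sec:rank} and \ref{sec:rate} treat rank and optimality of the rate. Section \ref{sec:test} concerns finite data, and Section \ref{sec:concl} closes. The Appendix contains the proofs, none of which relies on an earlier rank theorem.

\section{Modeling framework}\label{sec:frame}

\subsection{Regular demand systems}

There are $n\geq2$ goods, with prices $p\in\R^n_{++}$. Income is $y>0$, and $q=p/y$ denotes normalized prices. An indirect utility function $V(q)$ generates demands and budget shares by Roy's identity,
\[
x(q)=\frac{\nabla V(q)}{q'\nabla V(q)},\qquad w_i(q)=q_ix_i(q).
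\]

\begin{assumption}\label{ass:reg}
$V$ is continuously differentiable and quasiconvex on $\R^n_{++}$, and all its partial derivatives are strictly negative.
\end{assumption}

We call the demand system \emph{regular} when Assumption \ref{ass:reg} holds. Regularity in this paper is always global. It implies that, for every $q$, the bundle $x(q)$ is strictly positive and is the unique maximizer of a quasiconcave nondecreasing utility function on the budget set.\footnote{Take $u(x)=\inf\{V(\tilde q):\tilde q'x\leq1\}$, so that $u\leq V(q)$ on the budget set of $q$. Equality holds at $x$ if and only if $q$ minimizes $V$ subject to $\tilde q'x\leq1$. For quasiconvex $V$ with negative partial derivatives, the first order condition for this problem is necessary and sufficient, and it reads $x=x(q)$.} The systems to be approximated satisfy in addition the usual strict second order condition.

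\begin{assumption}\label{ass:smooth}
$V$ is $C^\infty$, and $z'\nabla^2V(q)z>0$ whenever $z\neq0$ and $z'\nabla V(q)=0$.
\end{assumption}

We call the system \emph{smooth} when Assumptions \ref{ass:reg} and \ref{ass:smooth} both hold.

\subsection{Exact aggregation in real income}

A \emph{deflator} is any positive $C^\infty$ function $P(p)$ that is homogeneous of degree one. Examples are a Laspeyres index, a geometric index, and the price of a numeraire. Throughout, $P$ is given. We use log relative prices and log real income,
\[
s=\left(\log\frac{p_1}{p_n},\ldots,\log\frac{p_{n-1}}{p_n}\right)',\qquad t=\log\frac{y}{P(p)}.
\]
The map $q\mapsto(s,t)$ is a diffeomorphism of $\R^n_{++}$ onto $\R^{n-1}\times\R$, and we write $U(s,t)=V(q)$. The weights of the deflator, $\pi_i(s)=\partial\log P/\partial\log p_i$, sum to one. By the chain rule, $q'\nabla V=-U_t$ and $q_i\,\partial V/\partial q_i=\partial U/\partial s_i-\pi_iU_t$ for $i<n$. Roy's identity becomes
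\begin{equation}\label{eq:roy}
A(s,t)\equiv\bigl(w_i(s,t)-\pi_i(s)\bigr)_{i<n}=-\frac{\nabla_sU(s,t)}{U_t(s,t)}.
\end{equation}
The last component of $w-\pi$ is minus the sum of the components of $A$.

For positive weights $\alpha_i$ that sum to one, let $V_\alpha(q)=-\sum_i\alpha_i\log q_i$ be the Cobb--Douglas indirect utility. In the new coordinates it has the form $t+c_\alpha(s)$, with $\nabla c_\alpha=(\pi_i-\alpha_i)_{i<n}$.

A system is \emph{exactly aggregable in real income} if
\begin{equation}\label{eq:agg}
w(s,t)=\sum_{j=1}^Ja_j(s)g_j(t)
\end{equation}
for continuous income terms $g_j$ and $C^\infty$ coefficient vectors $a_j$. For any population of consumers $\nu$ with these preferences, the vector of market expenditures is then
\[
\sum_\nu y_\nu w(s,t_\nu)=\sum_{j=1}^Ja_j(s)\Bigl\{\sum_\nu y_\nu g_j(t_\nu)\Bigr\}.
\]
The income distribution enters only through the $J$ statistics in braces, and these depend on prices only through the value of $P$.

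The \emph{rank at $s$ over an interval $I$} is the dimension of $\spn\{w(s,t):t\in I\}$. Linear independence is an open condition. Hence an upper bound on rank that holds on a dense subset of an open set of prices holds on all of that set.

\subsection{Spline systems}

Fix knots $t_1<\cdots<t_K$ with $K\geq3$. For $2\leq k\leq K-1$, let $B_k$ be the continuous function that equals one at $t_k$, vanishes outside $(t_{k-1},t_{k+1})$, and is affine between knots. Given $C^\infty$ price functions $c(s)$ and $r_k(s)>-1$, define
\begin{equation}\label{eq:spline}
\rho(s,t)=1+\sum_{k=2}^{K-1}r_k(s)B_k(t),\qquad
U(s,t)=c(s)+t+\int_{-\infty}^t\{\rho(s,\tau)^{-2}-1\}\,d\tau .
\end{equation}
We call the shares given by \eqref{eq:roy} and \eqref{eq:spline} a \emph{spline system}. Write $\rho_k(s)=\rho(s,t_k)$ and $u_k(s)=U(s,t_k)$, and for $1\leq k<K$ let
\[
\sigma_k=\frac{\rho_{k+1}-\rho_k}{t_{k+1}-t_k},\qquad m_k(t)=\min\{\max\{t-t_k,0\},\,t_{k+1}-t_k\}.
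\]

\begin{thm}\label{thm:form}
Every spline system is exactly aggregable in real income, with the $2K-1$ income terms $1$, $m_k(t)$ and $m_k(t)^2$, $1\leq k<K$. For $t\in[t_k,t_{k+1}]$ and $\xi=t-t_k$,
\begin{align}
U(s,t)&=u_k+\frac{\xi}{\rho_k(\rho_k+\sigma_k\xi)},\label{eq:U}\\
A(s,t)&=-(\rho_k+\sigma_k\xi)^2\nabla u_k+2\xi\,\frac{\nabla\rho_k}{\rho_k}+\xi^2\,\frac{\nabla(\rho_k\sigma_k)}{\rho_k^2}.\label{eq:A}
\end{align}
\end{thm}

Market demand can thus be computed from the totals of $y$, $yt$ and $yt^2$ in each real income bracket. Setting $t=t_{k+1}$ in \eqref{eq:U} gives the recursion $u_{k+1}=u_k+(t_{k+1}-t_k)/(\rho_k\rho_{k+1})$, which starts from $u_1=c+t_1$.

\begin{rem}
The expenditure function $e(p,u)$ also has a closed form. Inverting \eqref{eq:U} gives, for $u_k\leq u\leq u_{k+1}$,
\[
\log e(p,u)=\log P(p)+t_k+\frac{\rho_k^2(u-u_k)}{1-\rho_k\sigma_k(u-u_k)}.
\]
\end{rem}

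\section{Approximation}\label{sec:approx}

An arbitrary choice of price functions in \eqref{eq:spline} need not give a regular system. Our main result is that the regular choices already suffice to approximate all smooth preferences. Let $h=\max_k(t_{k+1}-t_k)$ denote the mesh of the knots.

\begin{thm}\label{thm:approx}
Let $P$ be any deflator, $w^0$ a smooth demand system, and $\C\subset\R^n_{++}$ a compact set of normalized prices. There are positive constants $T$, $C$ and $h_0$ with the following property. For all knots with $t_1\leq-T$, $t_K\geq T$ and $h\leq h_0$, there is a regular spline system $w$ such that, on $\C$,
\[
|w-w^0|+|\nabla_s(w-w^0)|\leq Ch^2,\qquad|\partial_t(w-w^0)|\leq Ch.
\]
At a knot the second bound holds for both one-sided derivatives.
\end{thm}

With $K$ equally spaced knots on $[-T,T]$, shares converge at rate $K^{-2}$, and price and income elasticities converge at rate $K^{-1}$. Market shares are weighted averages of individual shares. The bound $Ch^2$ therefore also holds for market shares, uniformly over all populations whose budgets lie in $\C$.

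Preferences determine how many knots are needed for a given accuracy, but the knots themselves can be fixed in advance.

\begin{cor}\label{cor:dense}
For $m\geq1$, take the knots $k/m$ with $k$ an integer and $|k|\leq m^2$. Every smooth demand system is the limit of a sequence of regular spline systems with these knots. The shares and their one-sided first derivatives converge uniformly on compact sets.
\end{cor}

No such result is possible with nominal income. By Gorman's theorem, every limit of exactly aggregable systems then has rank at most three.

\section{Discussion of rank}\label{sec:rank}

\subsection{Systems of arbitrary rank}

High rank does not require a fine mesh. The next result gives it for any placement of the knots.

\begin{thm}\label{thm:attain}
Let $5\leq K\leq n$. For every deflator, all knots $t_1<\cdots<t_K$, and every $s^0$, there is a regular spline system whose rank at $s^0$ over $I=(t_2,t_{K-1})$ equals $K$. It satisfies $w(s^0,t)\neq\pi(s^0)$ for all $t$.
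\end{thm}

The interval $I$ contains $K-4$ knots. When $K=5$, the shares on $I$ are linear in
\[
1,\quad t,\quad t^2,\quad(t-t_3)_+,\quad(t-t_3)_+^2,
\]
and their five coefficient vectors are linearly independent at $s^0$. A single knot thus gives a system of full rank five.

\subsection{The role of kinks}

Let $S\subset\R^{n-1}$ be open and let $I$ be an open interval. A regular system is \emph{piecewise polynomial on $S\times I$} if finitely many knots divide $I$ into brackets, on each of which $w$ is a polynomial in $t$ with coefficients in $C^\infty(S)$. The degrees are unrestricted, and the system need not have the form \eqref{eq:spline}. Its shares are continuous by regularity. We call a knot a \emph{kink} if $\partial_tw$ jumps there for some $s\in S$.

\begin{assumption}\label{ass:knot}
For each knot $t_k\in I$, the set $\{s\in S:w(s,t_k)\neq\pi(s)\}$ is dense in $S$.
\end{assumption}

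By \eqref{eq:roy}, Assumption \ref{ass:knot} fails only if utility at real income $t_k$ is constant on an open set of prices. In that case the deflator is the exact cost of living index for consumers at that knot.

\begin{thm}\label{thm:bound}
Suppose a regular system is piecewise polynomial on $S\times I$, has $\kappa$ kinks, and satisfies Assumption \ref{ass:knot}. Then: (i) at each knot, the jump in $\partial_tw$ is a multiple of $w-\pi$ wherever $w\neq\pi$; (ii) the rank over $I$ is at most $\kappa+4$ at every $s\in S$; (iii) if all pieces have degree at most one, the rank is at most three.
\end{thm}

The bound in (ii) is attained for every $\kappa\geq1$ and $n\geq\kappa+4$. To see this, take $K=\kappa+4$ in Theorem \ref{thm:attain} and let $S$ be a small neighborhood of $s^0$. Theorem \ref{thm:bound} also explains the form of our systems. Under Assumption \ref{ass:knot}, linear splines have rank at most three, and continuously differentiable splines of any degree have rank at most four. Continuous quadratic splines are the simplest remaining choice.

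Assumption \ref{ass:knot} cannot be dropped.

\begin{example}\label{ex:bump}
Let $P(p)=\prod_ip_i^{\alpha_i}$, so that $\pi=\alpha$ and $V_\alpha=t$. Take nonzero $C^3$ functions $\psi_1,\ldots,\psi_{n-1}$ on $\R$ with disjoint compact supports. For $b\in\R^{n-1}$, let $\Phi(b,t)$ be the value at time one of the solution of $\dot\tau=\sum_jb_j\psi_j(\tau)$ that starts at $t$. Near the support of $\psi_j$ this is the flow of $\psi_j$ for time $b_j$, and elsewhere it does not depend on $b_j$. Hence $\partial\Phi/\partial b_j=\psi_j(t)\,\partial\Phi/\partial t$.

Set $U(s,t)=\Phi(b(s),t)$ with $b(s)=\varepsilon\chi(s)s$, where $\chi$ is $C^\infty$, has compact support, and equals one near zero. Then
\[
A(s,t)=-\sum_{j=1}^{n-1}\psi_j(t)\nabla b_j(s).
\]
For small $\varepsilon>0$ the system is regular, by Lemma \ref{lem:perturb} in the Appendix. It has the form \eqref{eq:agg}, and at $s=0$ its rank over $\R$ is $n$. If the $\psi_j$ are quartic B-splines, it is piecewise polynomial and has no kinks. If they are $C^\infty$, it is smooth.
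\end{example}

\section{Optimality of the rate}\label{sec:rate}

Unconstrained quadratic splines approximate a smooth function at rate $K^{-3}$, and splines of higher degree do better still. Under utility maximization these rates are not available.

\begin{thm}\label{thm:lower}
Let $w^0$ be a smooth demand system, with $A^0$ defined by \eqref{eq:roy}. Suppose that $A^0$, $\partial_tA^0$, $\partial_t^2A^0$ and $\partial_t^3A^0$ are linearly independent at some point of $S\times I$. Then there is $\gamma>0$ such that
\[
\sup_{S\times I}|w-w^0|\geq\gamma K^{-2}
\]
for every $K\geq1$ and every regular system $w$ that is piecewise polynomial on $S\times I$ with at most $K$ knots. The constant $\gamma$ depends neither on the degrees nor on the location of the knots.
\end{thm}

The reason is that an error of smaller order than $K^{-2}$ would force the approximating system to reproduce the curvature of the Engel curve at all nearby prices. Slutsky symmetry ties the price derivatives of that curvature to the third income derivative, and a single polynomial piece has too few directions to match it.

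The independence condition is an open one, and it can hold whenever $n\geq5$.

\begin{example}
Choose $\alpha\neq\pi(0)$, and extend $v_0=\nabla c_\alpha(0)$ to linearly independent vectors $v_0,\ldots,v_3$. Let
\[
U(s,t)=t+c_\alpha(s)+\varepsilon\chi(s,t)\sum_{j=1}^3t^jv_j's,
\]
where $\chi$ is $C^\infty$, has compact support, and equals one near the origin. For small $\varepsilon>0$ the system is smooth, by Lemma \ref{lem:perturb}. Near $t=0$ we have $A(0,t)=-v_0-\varepsilon\sum_jt^jv_j$, so the condition holds at the origin.
\end{example}

\section{Testability}\label{sec:test}

Consider observations $(q^i,x^i)$, $i=1,\ldots,N$, with $q^i,x^i\in\R^n_{++}$ and $(q^i)'x^i=1$. For $i\neq j$, observation $i$ is \emph{revealed preferred} to observation $j$ if $(q^i)'x^j\leq1$. Absence of cycles in this relation is the version of the strong axiom under which \citet{CR1987} obtain a differentiable rationalization.

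\begin{thm}\label{thm:data}
If the revealed preference relation has no cycle, then for every deflator there is a regular spline system with $x(q^i)=x^i$ for all $i$.
\end{thm}

Four linearly independent bundles, bought at the same prices and at four different incomes, contain no cycle. By Gorman's theorem they reject exact aggregation in nominal income. By Theorem \ref{thm:data} they do not reject it in real income, and neither does any larger collection without a cycle. An estimate of high rank is therefore evidence against a particular list of income terms, and not against exact aggregation in real income as such.

\section{Conclusion}\label{sec:concl}

Exact aggregation, global regularity and flexibility can be had together once income is deflated by a price index. Continuous quadratic splines achieve this in closed form, at the best rate open to piecewise polynomial systems with that deflator. For such systems the obstacle to high rank is differentiability of Engel curves across brackets, and each kink relaxes it by one dimension. Our upper bounds on rank and accuracy concern piecewise polynomial shares. We make no claim about the maximal rank for general real analytic income terms.

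\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:form}}

By \eqref{eq:spline},
\begin{equation}\label{eq:grad}
U_t=\rho^{-2},\qquad\nabla_sU=\nabla c-2\sum_{k=2}^{K-1}\nabla r_k\int_{-\infty}^tB_k\,\rho^{-3}\,d\tau .
\end{equation}
Both expressions are locally Lipschitz, so $A=-\rho^2\nabla_sU$ is continuous. It does not vary with $t$ on $(-\infty,t_1]$ or on $[t_K,\infty)$.

On $[t_k,t_{k+1}]$ we have $\rho=\rho_k+\sigma_k\xi$. The two sides of \eqref{eq:U} agree at $\xi=0$ and have the same $t$-derivative $\rho^{-2}$, which proves \eqref{eq:U}. Differentiating it in $s$ gives
\[
\nabla_sU=\nabla u_k-\frac{\xi\{2\rho_k\nabla\rho_k+\xi\nabla(\rho_k\sigma_k)\}}{\rho_k^2\rho^2},
\]
and multiplying by $-\rho^2$ gives \eqref{eq:A}. Finally,
\[
w(s,t)=w(s,t_1)+\sum_{k=1}^{K-1}\{w(s,t_k+m_k(t))-w(s,t_k)\}.
\]
By \eqref{eq:A}, the $k$th summand is a linear combination of $m_k$ and $m_k^2$ with $C^\infty$ coefficients. \qed

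\subsection{Proof of Theorem \ref{thm:approx}}

The proof uses three lemmas. Say that $V$ is \emph{eventually Cobb--Douglas} if it is $C^\infty$ on $\R^n_{++}$, has negative partial derivatives and a positive definite Hessian everywhere, and equals $V_\alpha-M$ outside a compact subset of $\R^n_{++}$, for some weights $\alpha$ and some constant $M$. The first lemma shows that such functions remain regular under small perturbations.

\begin{lem}\label{lem:perturb}
Let $V$ be eventually Cobb--Douglas and let $D\subset\R^{n-1}$ be compact. There is $\eta>0$ with the following property. Suppose $\Delta(s,t)$ vanishes for $s\notin D$, has a locally Lipschitz gradient, and has first and second partial derivatives bounded by $\eta$ almost everywhere. Then $U+\Delta$ generates a regular system, which is smooth if $\Delta$ is $C^\infty$.
\end{lem}

\begin{proof}
Let $Q=\operatorname{diag}(q)$. Outside a compact set, $-Q\nabla V=\alpha$ and $Q(\nabla^2V)Q=\operatorname{diag}(\alpha)$. So there is $\gamma>0$ such that, on all of $\R^n_{++}$, every component of $-Q\nabla V$ and every eigenvalue of $Q(\nabla^2V)Q$ is at least $\gamma$.

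Put $z_i=\log q_i$. The first and second derivatives of $z\mapsto(s,t)$ depend only on $s$, so they are bounded for $s\in D$. Moreover,
\[
q_i\partial_{q_i}=\partial_{z_i},\qquad q_iq_j\partial_{q_i}\partial_{q_j}=\partial_{z_i}\partial_{z_j}-1(i=j)\partial_{z_i}.
\]
Viewing $\Delta$ as a function of $q$, we get $|Q\nabla\Delta|\leq C\eta$ everywhere and $\|Q(\nabla^2\Delta)Q\|\leq C\eta$ almost everywhere, where $C$ depends only on $P$ and $D$. If $C\eta<\gamma$, then $V+\Delta$ has negative partial derivatives, and its Hessian is positive definite almost everywhere. Its gradient is locally Lipschitz, so its local mollifications have positive semidefinite Hessians, and $V+\Delta$ is convex. If $\Delta$ is $C^\infty$, the Hessian bound holds everywhere.
\end{proof}

The second lemma modifies preferences away from $\C$. It combines three standard devices of convex analysis: exponentiation, mollification, and a smoothed maximum.

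\begin{lem}\label{lem:extend}
For every smooth demand system and every compact $\C\subset\R^n_{++}$, some eventually Cobb--Douglas $V$ generates the same demands on a neighborhood of $\C$.
\end{lem}

\begin{proof}
Let $V^0$ generate the given system. Choose compact boxes $\C_1,\C_2,\C_3\subset\R^n_{++}$ such that each of $\C,\C_1,\C_2$ lies in the interior of the next. The function $v=\exp(\lambda V^0)$ has Hessian
\[
\lambda v\{\nabla^2V^0+\lambda\nabla V^0(\nabla V^0)'\}.
\]
On the compact set of pairs $(q,z)$ with $q\in\C_3$, $|z|=1$ and $z'\nabla^2V^0z\leq0$, Assumption \ref{ass:smooth} keeps $|z'\nabla V^0|$ away from zero. Hence this Hessian is positive definite on $\C_3$ for large $\lambda$. Fix such a $\lambda$, and choose $\gamma>0$ so that all partial derivatives of $v$ are at most $-\gamma$ on $\C_3$.

Define on $\R^n$ the convex function
\[
L(q)=\max_{\tilde q\in\C_3}\{v(\tilde q)+\nabla v(\tilde q)'(q-\tilde q)\}.
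\]
It equals $v$ on $\C_3$. Its mollification $L_\delta$ at scale $\delta$ is $C^\infty$ and convex, has partial derivatives at most $-\gamma$, and tends to $v$ in $C^2(\C_2)$ as $\delta\to0$. Fix weights $\alpha$ and a $C^\infty$ function $\chi$ that equals one on $\C_1$ and has support in $\C_2$. Set
\[
v_\delta=\chi v+(1-\chi)(L_\delta+\delta V_\alpha).
\]
Then $v_\delta\to v$ in $C^2(\C_2)$, and $v_\delta=L_\delta+\delta V_\alpha$ outside $\C_2$. We can therefore fix $\delta\in(0,1)$ such that $v_\delta$ has negative partial derivatives and a positive definite Hessian on $\R^n_{++}$. Outside $\C_2$,
\[
V_\alpha-v_\delta\geq\sum_i\{\gamma q_i-(1-\delta)\alpha_i\log q_i\}-L_\delta(0).
\]
Each summand is bounded below and tends to infinity as $q_i\to0$ or $q_i\to\infty$. So $V_\alpha-v_\delta$ has compact sublevel sets in $\R^n_{++}$.

Choose $M$ such that $V_\alpha-M\leq v_\delta-1$ on $\C_1$. Let $\varphi$ be a convex $C^\infty$ function with $\varphi(r)=0$ for $r\leq-1$ and $\varphi(r)=r$ for $r\geq1$, and set
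\[
V=v_\delta+\varphi(V_\alpha-M-v_\delta).
\]
At each point $\nabla V$ is a convex combination of $\nabla v_\delta$ and $\nabla V_\alpha$. The Hessian of $V$ is the same combination of their Hessians, plus a positive semidefinite matrix. Finally, $V=\exp(\lambda V^0)$ on $\C_1$, and $V=V_\alpha-M$ outside a compact set.
\end{proof}

The third lemma interpolates the inverse square root of marginal utility.

\begin{lem}\label{lem:interp}
Let $U$ be $C^\infty$ with $U_t>0$, and suppose $U=t+c(s)$ outside $D\times[-T,T]$, with $D$ compact. Put $\rho^*=U_t^{-1/2}$. For knots with $t_1\leq-T$, $t_K\geq T$ and $h\leq1$, define $U_h$ by \eqref{eq:spline}, with the same $c$ and with $r_k(s)=\rho^*(s,t_k)-1$. Then $\Delta=U_h-U$ vanishes for $s\notin D$, and
\[
|\partial_s^\beta\Delta|+|\partial_s^\beta\partial_t\Delta|\leq Ch^2\quad(|\beta|\leq2),\qquad|\partial_t^2\Delta|\leq Ch\quad\text{off the knots}.
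\]
The constant $C$ depends only on $n$, $T$, a positive lower bound for $\rho^*$, and bounds on $\rho^*$ and its derivatives up to order four.
\end{lem}

\begin{proof}
The function $\rho^*$ equals one outside $D\times[-T,T]$, and by continuity also at $t_1$ and $t_K$. So the function $\rho$ in \eqref{eq:spline} is the piecewise linear interpolant of $\rho^*$ in $t$. In particular $\rho\geq\min\rho^*>0$, and $\rho=\rho^*=1$ if $s\notin D$ or $|t|\geq T+1$. Interpolation in $t$ commutes with differentiation in $s$. The usual error bounds for linear interpolation then give
\[
|\partial_s^\beta(\rho-\rho^*)|\leq Ch^2\quad(|\beta|\leq2),\qquad|\partial_t(\rho-\rho^*)|\leq Ch\quad\text{off the knots}.
\]
By the chain rule, $f=\rho^{-2}-(\rho^*)^{-2}$ obeys bounds of the same form. Since $\Delta=0$ for very negative $t$, we have $\Delta(s,t)=\int_{-\infty}^tf(s,\tau)\,d\tau$. The integrand vanishes for $|\tau|\geq T+1$, and the claims follow.
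\end{proof}

To prove the theorem, take $V$ from Lemma \ref{lem:extend}. The corresponding $U$ satisfies the hypotheses of Lemma \ref{lem:interp} with $c=c_\alpha-M$, for some $D$ and $T$. By \eqref{eq:grad}, $\Delta=U_h-U$ has a locally Lipschitz gradient. Its first and second derivatives are $O(h)$ almost everywhere, so by Lemma \ref{lem:perturb} the spline system generated by $U_h$ is regular for small $h$. On a neighborhood of $\C$,
\[
A-A^0=\frac{\nabla_sU}{U_t}-\frac{\nabla_sU+\nabla_s\Delta}{U_t+\partial_t\Delta},
\]
and both denominators are bounded away from zero. This difference and its $s$-derivatives involve only those derivatives of $\Delta$ that are $O(h^2)$. Its $t$-derivative also involves $\partial_t^2\Delta=O(h)$. The bounds at the knots follow by taking one-sided limits. \qed

\subsection{Proof of Corollary \ref{cor:dense}}

Choose $m_1<m_2<\cdots$ so that, for $m\geq m_j$, Theorem \ref{thm:approx} provides a regular spline system with the given knots whose errors on $[1/j,j]^n$ are at most $1/j$. Use that system when $m_j\leq m<m_{j+1}$, and a Cobb--Douglas system when $m<m_1$. \qed

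\subsection{Proof of Theorem \ref{thm:attain}}

Choose weights $\alpha\neq\pi(s^0)$. Both vectors sum to one, so $v_1=\nabla c_\alpha(s^0)\neq0$. Since $K\leq n$, we can extend $v_1$ to linearly independent vectors $v_1,\ldots,v_{K-1}$ in $\R^{n-1}$. Let $\chi$ be a $C^\infty$ function with compact support that equals one near $s^0$. In \eqref{eq:spline} take
\[
c=c_\alpha,\qquad r_k(s)=\varepsilon\chi(s)\{1(k=3)+v_k'(s-s^0)\},\quad2\leq k\leq K-1.
\]
The function $U-t-c_\alpha$ vanishes for $s$ outside the support of $\chi$, and its first and second derivatives are uniformly $O(\varepsilon)$ off the knots. By Lemma \ref{lem:perturb}, the system is regular for small $\varepsilon>0$.

At $s^0$ we have $\rho=1+\varepsilon B_3$. With $F_k(t)=\int_{-\infty}^tB_k\rho^{-3}d\tau$, equation \eqref{eq:grad} gives
\[
w(s^0,t)=\pi(s^0)-\rho^2\bar v_1+2\varepsilon\sum_{k=2}^{K-1}\rho^2F_k\,\bar v_k,
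\]
where $\bar v_k\in\R^n$ extends $v_k$ so that its components sum to zero. The vectors $\pi(s^0),\bar v_1,\ldots,\bar v_{K-1}$ are linearly independent. Since $\rho>0$, it follows that $w(s^0,t)\neq\pi(s^0)$.

It remains to show that the $K$ functions $1,\rho^2,\rho^2F_2,\ldots,\rho^2F_{K-1}$ are linearly independent on $I$. Suppose that $\gamma_0+\gamma_1\rho^2+\sum_{k\geq2}\gamma_k\rho^2F_k=0$ there. Divide by $\rho^2$, differentiate off the knots, and multiply by $\rho^3$, to obtain
\[
2\gamma_0\,\partial_t\rho=\sum_{k=2}^{K-1}\gamma_kB_k .
\]
The right side is continuous, while $\partial_t\rho$ jumps at $t_3\in I$. Hence $\gamma_0=0$. Letting $t\to t_k$ within $I$ gives $\gamma_k=0$ for $2\leq k\leq K-1$, and then $\gamma_1=0$. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

We identify $A$ with the one-form $\sum_iA_i\,ds_i$, and write $d$ for the exterior derivative in $s$ at fixed $t$. Take any point near which $A$ is $C^1$. Since $U$ is $C^1$ and $U_t>0$, the indifference surface through that point is locally the graph of a $C^1$ function $\tau(s)$. By \eqref{eq:roy}, $d\tau=A(s,\tau(s))$. So $\tau$ is $C^2$, and $d(d\tau)=0$ gives Slutsky symmetry in the form
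\begin{equation}\label{eq:sym}
dA+A\wedge\partial_tA=0 .
\end{equation}
When $A$ is $C^\infty$, its Taylor coefficients $\Omega_k=\partial_t^kA(\cdot,t_*)/k!$ at a fixed $t_*$ therefore satisfy
\begin{equation}\label{eq:gv}
d\Omega_k+\sum_{0\leq i<j,\ i+j=k+1}(j-i)\,\Omega_i\wedge\Omega_j=0,\qquad k\geq0 .
\end{equation}
The first three of these equations are
\begin{equation}\label{eq:first}
d\Omega_0=-\Omega_0\wedge\Omega_1,\qquad d\Omega_1=-2\Omega_0\wedge\Omega_2,\qquad d\Omega_2=-3\Omega_0\wedge\Omega_3-\Omega_1\wedge\Omega_2 .
\end{equation}
For a polynomial piece, \eqref{eq:sym} is a polynomial identity in $t$, so $t_*$ may be an endpoint of the bracket.

Part (a) of the next lemma is the argument of \citet{Gorman1981} for polynomial Engel curves. Equations \eqref{eq:gv} and the same argument appear in the study of finite Godbillon--Vey sequences; see \citet{CLLPT2007}.

\begin{lem}\label{lem:poly}
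Let $A=\sum_{k=0}^N\Omega_k(s)(t-t_*)^k$ satisfy \eqref{eq:sym}, with coefficients in $C^\infty(S)$. At every point of some dense open subset of $S$: (a) the $\Omega_k$ with $k\geq2$ span a space of dimension at most one; (b) if $\Omega_0\neq0$, then every $\Omega_k$ lies in $\spn\{\Omega_0,\Omega_1,\Omega_2\}$.
\end{lem}

\begin{proof}
Remove from $S$ the boundaries of the open sets $\{\Omega_k\neq0\}$. What remains is open and dense. Each of its points has a neighborhood on which each $\Omega_k$ vanishes either everywhere or nowhere, and we work on such a neighborhood. If $\Omega_k=0$ for all $k\geq3$, both claims are immediate. Otherwise we may assume that $N\geq3$ and $\Omega_N\neq0$.

(a) We show that $\Omega_m$ is a multiple of $\Omega_N$, for $m=N-1,\ldots,2$ in turn. Use \eqref{eq:gv} with $k=m+N-1$. Since $k>N$, we have $d\Omega_k=0$. The sum contains the term $(N-m)\Omega_m\wedge\Omega_N$. Every other term with $j\leq N$ has $m<i<j<N$, and vanishes by the earlier steps. Thus $\Omega_m\wedge\Omega_N=0$.

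(b) Let $m$ be the least index with $m\geq2$ and $\Omega_m\neq0$. If $m=2$, the claim follows from (a). If $m\geq3$, use \eqref{eq:gv} with $k=m-1$. Here $d\Omega_{m-1}=0$, and every term with $i\geq1$ has $2\leq j<m$ and vanishes. Thus $\Omega_0\wedge\Omega_m=0$. By (a), all $\Omega_k$ with $k\geq2$ are then multiples of $\Omega_0$.
\end{proof}

To prove the theorem, associate with each bracket and each $s$ the span of $A(s,t)$ as $t$ ranges over the bracket. This is also the span of the coefficients of the polynomial, about any point. By Lemma \ref{lem:poly}(a), it has dimension at most three.

Consider a knot. Let $L^-$ and $L^+$ be the spans for the brackets to its left and right, and let $\Omega_k^-$ and $\Omega_k^+$ be the coefficients of the two polynomials about the knot. By continuity, $\Omega_0^-=\Omega_0^+\equiv\Omega_0$ on $S$. Subtracting the two versions of the first equation in \eqref{eq:first} gives
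\[
\Omega_0\wedge(\Omega_1^+-\Omega_1^-)=0,
\]
which proves (i).

Now restrict $s$ to the set on which, at every knot, $\Omega_0\neq0$ and the conclusions of Lemma \ref{lem:poly} hold for the polynomial on the right. By Assumption \ref{ass:knot}, this set contains a dense open subset of $S$. There $\Omega_0$ and $\Omega_1^+$ lie in $L^-$. By Lemma \ref{lem:poly}(a), $L^+$ adds at most one dimension to $L^-$.

If the knot is not a kink, then $\Omega_1^+=\Omega_1^-$ on $S$. The second equation in \eqref{eq:first} gives $\Omega_0\wedge(\Omega_2^+-\Omega_2^-)=0$, so $\Omega_2^+\in L^-$. By Lemma \ref{lem:poly}(b), $L^+\subset L^-$.

Passing through the knots from left to right, we find that $\spn\{A(s,t):t\in I\}$ has dimension at most $3+\kappa$. If all degrees are at most one, the first span has dimension at most two and $L^+\subset L^-$ at every knot, so the bound is two. The rank of $w$ exceeds this dimension by at most one, because $w-\pi$ is a linear function of $A$. This proves (ii) and (iii) on a dense subset of $S$, and hence on $S$. \qed

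\subsection{Proof of Theorem \ref{thm:lower}}

Choose $s_*\in S$ and a compact interval $I_0\subset I$ of positive length such that the independence condition holds at $(s_*,t)$ for all $t\in I_0$. Suppose the conclusion fails. Then there are regular piecewise polynomial systems $w^m$, with at most $K_m\geq1$ knots and uniform errors $\varepsilon_m$, such that $K_m^2\varepsilon_m\to0$.

We first approximate three Taylor coefficients of $A^0$. Put
\[
\delta_m=\frac{(K_m^2\varepsilon_m)^{1/4}+1/m}{K_m},
\]
so that $K_m\delta_m\to0$ and $\varepsilon_m/\delta_m^2\to0$. Some bracket $I_m$ of $w^m$ meets $I_0$ in an interval of length at least $|I_0|/(2K_m)$. For large $m$, the interior of that interval contains three points $\tau_m-\delta_m$, $\tau_m$ and $\tau_m+\delta_m$. Let $A^m_-$, $A^m_0$ and $A^m_+$ be the values of $A^m$ at these points, regarded as $C^\infty$ one-forms on $S$, and set
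\[
\omega_0^m=A_0^m,\qquad\omega_1^m=\frac{A_+^m-A_-^m}{2\delta_m},\qquad\omega_2^m=\frac{A_+^m-2A_0^m+A_-^m}{2\delta_m^2}.
\]
Pass to a subsequence along which $\tau_m\to t_*\in I_0$, and let $\Omega_k$ be the Taylor coefficients of $A^0$ at $t_*$. Since $\delta_m\to0$ and $\varepsilon_m/\delta_m^2\to0$, we have $\omega_k^m\to\Omega_k$ for $k=0,1,2$, uniformly on compact subsets of $S$.

Next we construct flows that preserve the forms $\omega_k^m$. By independence, there is a vector $v_*$ that is annihilated at $s_*$ by $\Omega_0$, $\Omega_1$ and $\Omega_2$, but not by $\Omega_3$. Let $E(s)$ be the square matrix whose rows are $\Omega_0,\Omega_1,\Omega_2$ and $n-4$ constant forms, chosen so that $E$ is invertible on a closed ball $B\subset S$ centered at $s_*$. Let $E^m$ be the same matrix with $\omega_k^m$ in place of $\Omega_k$. For large $m$, define $C^\infty$ vector fields on $B$ by
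\[
v(s)=E(s)^{-1}E(s_*)v_*,\qquad v^m(s)=E^m(s)^{-1}E(s_*)v_* .
\]
Then $v^m\to v$ uniformly on $B$.

By Lemma \ref{lem:poly}(a) and continuity, the forms $A^m(s,t)$ with $t\in I_m$ span at most three dimensions at every $s$. On $B$, the independent forms $\omega_0^m,\omega_1^m,\omega_2^m$ are therefore a basis of this span, and they annihilate $v^m$. So $A^m(v^m)=0$ for all $t$ in the interior of $I_m$, and hence also $\partial_tA^m(v^m)=0$. By \eqref{eq:sym}, $dA^m(v^m,\cdot)=0$ for these $t$, and therefore $d\omega_k^m(v^m,\cdot)=0$.

Thus every row $\omega$ of $E^m$ has $\omega(v^m)$ constant and $d\omega(v^m,\cdot)=0$. By Cartan's formula its Lie derivative along $v^m$ vanishes. The flow $\Phi_r^m$ of $v^m$ consequently satisfies
\begin{equation}\label{eq:frame}
E^m(\Phi_r^m(s))\,D\Phi_r^m(s)=E^m(s).
\end{equation}

We now pass to the limit. The fields are uniformly bounded, so their flows stay in $B$ for all $s$ in a smaller ball and all $|r|\leq r_0$, with $r_0>0$ independent of $m$. Since $v$ is Lipschitz, Gronwall's inequality shows that $\Phi_r^m$ converges uniformly there to the flow $\Phi_r$ of $v$. By \eqref{eq:frame}, the Jacobians $D\Phi_r^m$ converge uniformly to $E(\Phi_r)^{-1}E$, which must then equal $D\Phi_r$. Hence $\Phi_r$ preserves $\Omega_2$, and the Lie derivative of $\Omega_2$ along $v$ is zero.

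On the other hand, $\Omega_k(v)=0$ for $k\leq2$. By Cartan's formula and the third equation in \eqref{eq:first}, this Lie derivative equals
\[
d\Omega_2(v,\cdot)=3\,\Omega_3(v)\,\Omega_0 .
\]
The right side is not zero at $s_*$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:data}}

We begin with a smooth rationalization. The argument is that of \citet{Afriat1967} and \citet{CR1987}, applied to indirect utility.

\begin{lem}\label{lem:afriat}
Observations without a revealed preference cycle are generated by a smooth demand system.
\end{lem}

\begin{proof}
Since there is no cycle, we can relabel the observations so that $(q^j)'x^i>1$ whenever $j<i$. We choose affine functions $f_i(q)=\mu_i+\lambda_i(1-q'x^i)$ recursively. Given $f_j$ for $j<i$, take $\mu_i$ larger than $f_j(q^i)$ for all $j<i$. Then take $\lambda_i>0$ so large that $f_i(q^j)<\mu_j$ for all $j<i$. In this way $f_i(q^i)>f_j(q^i)$ for all $j\neq i$.

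For small $\delta>0$, the affine functions
\[
\tilde f_i(q)=f_i(q)-\delta\nabla V_\alpha(q^i)'(q-q^i)
\]
satisfy the same strict inequalities and have negative slopes. Let $L$ be a mollification of $\max_i\tilde f_i$, at a scale so small that $\nabla L(q^i)=\nabla\tilde f_i$ for each $i$. Then $L+\delta V_\alpha$ is $C^\infty$, with negative partial derivatives and a positive definite Hessian. Its gradient at $q^i$ is $-\lambda_ix^i$, so it generates the demand $x^i$ there.
\end{proof}

By Lemmas \ref{lem:afriat} and \ref{lem:extend}, the observations are generated by an eventually Cobb--Douglas $V$. Let $U$ be the corresponding function of $(s,t)$. The points $(s^i,t^i)$ that correspond to the $q^i$ are distinct, since two equal budgets would form a cycle. Choose $C^\infty$ functions $\chi_i$ with compact support, equal to one near $(s^i,t^i)$ and to zero near the other points. For $\theta=(\theta_1,\ldots,\theta_N)\in\R^{(n-1)N}$, set
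\[
U^\theta(s,t)=U(s,t)+\sum_{i=1}^N\chi_i(s,t)\,\theta_i'(s-s^i).
\]
At $(s^i,t^i)$ we have $\partial_tU^\theta=U_t$ and $\nabla_sU^\theta=\nabla_sU+\theta_i$.

For $\theta$ in a small ball around zero, Lemma \ref{lem:interp} applies to $U^\theta$ with common $D$, $T$ and $C$. Take knots as in that lemma that include every $t^i$, and let $U_h^\theta$ be the resulting function. Interpolation is exact at the knots, so $\partial_tU_h^\theta=U_t$ at each $(s^i,t^i)$. The map
\[
G(\theta)=\bigl(\nabla_sU^\theta(s^i,t^i)-\nabla_sU_h^\theta(s^i,t^i)\bigr)_{i=1}^N
\]
is continuous, and $|G(\theta)|\leq C_1h^2$ for a constant $C_1$. For small $h$, it maps the closed ball of radius $C_1h^2$ into itself, and by Brouwer's theorem it has a fixed point $\theta$. At this fixed point, $\nabla_sU_h^\theta=\nabla_sU$ at every $(s^i,t^i)$. By \eqref{eq:roy}, the spline system generated by $U_h^\theta$ reproduces the observations.

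Finally, $U_h^\theta-U$ vanishes for $s\notin D$, and its first and second derivatives are $O(h)$ off the knots. By Lemma \ref{lem:perturb}, the system is regular for small $h$. \qed

\end{document}
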